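\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathtools, mathrsfs}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\ci}{\mathrel{\perp\!\!\!\perp}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\spn}{span}

\title[Vanishing minors and normal distributions]{Vanishing minors, hidden
variables, and normal distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

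\begin{document}

\begin{abstract}
The conditional independence statements of a Gaussian vector are the vanishing
almost-principal minors of its correlation matrix. We prove that finitely many
such statements can force arbitrary random variables to be Gaussian. Every
correlation matrix $\Sigma$ with algebraic entries is a block of a larger one
whose statements characterize the law $N(0,\Sigma)$, up to independent copies,
private noise and relabeling. No matrix with a transcendental entry has this
property. We apply this to Gaussian copulas and to a question of
Studen\'y~(2005).
\end{abstract}
\maketitle

\section{Introduction}

This paper gives a characterization of the multivariate normal distribution
that uses nothing but conditional independence. Let $\Sigma=(\sigma_{ij})$ be
an $n\times n$ \emph{correlation matrix}, that is, a positive definite
symmetric matrix with unit diagonal. For distinct $i,j\in[n]$ and
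$K\subseteq[n]\setminus\{i,j\}$, the \emph{almost-principal minor} $a_{ij|K}$
is the determinant of the submatrix with rows $i,K$ and columns $j,K$. A
Gaussian vector $\xi\sim N(0,\Sigma)$ satisfies
$$ \xi_i\ci\xi_j\mid\xi_K \qquad\hbox{if and only if}\qquad a_{ij|K}=0. $$
The set of vanishing almost-principal minors is the \emph{gaussoid} of $\Sigma$
\cite{BDKS,LM}.

Sturmfels, Tsukerman and Williams \cite{STW} gave a formula for $\Sigma$ in
terms of the values of its connected principal and almost-principal minors. We
ask what is determined if one knows only which almost-principal minors vanish,
and if the variables are not assumed to be Gaussian. Let $Y_1,\ldots,Y_n$ be
random variables with values in arbitrary measurable spaces. We say that they
\emph{obey} $\Sigma$ if $Y_i\ci Y_j\mid Y_K$ holds whenever $a_{ij|K}=0$.

Three operations preserve every conditional independence statement. One can
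take independent copies of the whole family, attach private noise to a
variable, or relabel its values. Accordingly, we call $(Y_1,\ldots,Y_n)$
\emph{$\Sigma$-normal} if there is a possibly empty family of independent
vectors $\xi^\alpha\sim N(0,\Sigma)$, $\alpha\in\Lambda$, such that the
following hold for all $i$, where $\xi_i=(\xi_i^\alpha)_{\alpha\in\Lambda}$:
\begin{enumerate}[(i)]
\item $\xi_i$ is a measurable function of $Y_i$;
\item $Y_i$ is conditionally independent of $(Y_j)_{j\neq i}$ given $\xi_i$.
\end{enumerate}
Thus all the dependence among the $Y_i$ is carried by copies of $N(0,\Sigma)$.
If $\Lambda$ is empty then the $Y_i$ are independent. Statements that hold for
$N(0,\Sigma)$ can never single out a smaller class than this one. Our main
result says that they can single out exactly this class.

\begin{theorem}\label{thm:main}
The following are equivalent for an $n\times n$ correlation matrix $\Sigma$.
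\begin{enumerate}[\rm(1)]
\item The entries of $\Sigma$ are algebraic numbers.
\item $\Sigma$ is the upper left block of an $N\times N$ correlation matrix
$\Sigma'$ with this property: random variables $Y_1,\ldots,Y_n$ are
$\Sigma$-normal if and only if they can be extended to a family
$Y_1,\ldots,Y_N$ that obeys $\Sigma'$.
\end{enumerate}
\end{theorem}

In forming the extension one may enlarge the probability space. Nothing is
assumed about densities, supports or moments.

For instance, let $n=2$ and $\sigma_{12}=1/2$. The theorem provides a finite
list of conditional independence statements, all true for one nondegenerate
Gaussian vector, with the following consequence. Whenever $Y_1,\ldots,Y_N$
satisfy the list, either $Y_1\ci Y_2$, or there are functions $f_1,f_2$ with
\begin{equation}\label{eq:two}
\begin{pmatrix} f_1(Y_1)\\ f_2(Y_2)\end{pmatrix}\ \sim\
N\!\left(0,\begin{pmatrix}1&1/2\\1/2&1\end{pmatrix}\right).
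\end{equation}
Moreover, the mutual information of $Y_1$ and $Y_2$ is either infinite or an
integer multiple of $\frac12\log\frac43$.

\smallskip

The classical characterizations of Kac, Bernstein, Darmois and Skitovich
\cite{KLR} concern linear forms in real random variables, so addition is
given in advance. Here it has to be constructed. The closest earlier work is
that of Boege \cite{Boege}, who showed that vanishing and non-vanishing
almost-principal minors can force arbitrary real algebraic numbers to appear
in a covariance matrix. There the distribution is assumed to be Gaussian. For
discrete variables, K\"uhne and Yashfe \cite{KY} and Li \cite{Li} encoded
group operations by conditional independence. Their encodings rest on
functional dependencies, and a nondegenerate Gaussian vector has none.

Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. In Section
\ref{sec:hidden} we build $\Sigma'$ so that every family obeying it has hidden
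$\sigma$-algebras, indexed by vectors, which do satisfy exact functional
dependencies. In Section \ref{sec:hilbert} we show that the additive functions
of these $\sigma$-algebras are Gaussian, with the prescribed correlations. A
spectral argument then shows that the additive functions generate the relevant
$\sigma$-algebras.

Section \ref{sec:stat} contains two applications. Among smooth densities that
satisfy a nondegeneracy condition, our statements characterize the Gaussian
copula. We also obtain a gaussoid that no discrete distribution realizes, even
with countably many states. This answers a question of Studen\'y
\cite[Question 3, p.~191]{Studeny}.

\section{Vanishing minors and hidden $\sigma$-algebras}\label{sec:hidden}

In this section we construct the matrix $\Sigma'$. All $\sigma$-algebras are
completed, and we identify a set of random variables with the
$\sigma$-algebra it generates. We write $L^2(B)$ for the real Hilbert space of
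square integrable functions of $B$, and $L^2_0(B)$ for those of mean zero. The
orthogonal projection onto $L^2(B)$ is the conditional expectation $E_B$.

By the semigraphoid rules, every statement $Y_I\ci Y_J\mid Y_K$ about disjoint
sets is equivalent to a fixed conjunction of statements $Y_i\ci Y_j\mid Y_L$
\cite[Section 2.2]{Studeny}. Hence a family that obeys a correlation matrix
also satisfies all block statements of the corresponding Gaussian vector. The
main result of this section is the following.

\begin{theorem}\label{thm:hidden}
Let $U\subset\R^D$ be a finite set of unit vectors containing a basis
$w_1,\ldots,w_D$. There is a correlation matrix $\Sigma'$, whose upper left
block is the Gram matrix of this basis, with the following property. Consider
any family that obeys $\Sigma'$, and let $W=(W_1,\ldots,W_D)$ be its first $D$
members. Then there are $\sigma$-algebras $\F_u$, for $u\in U$, such that the
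joins $\F_I=\bigvee_{u\in I}\F_u$, for $I\subseteq U$, satisfy:
\begin{enumerate}[\rm(a)]
\item if $u\in\spn(I)$ then $\F_u\subseteq\F_I$;
\item if $\spn(I)\perp\spn(J)$ then $\F_I$ and $\F_J$ are independent;
\item $\F_{w_i}\subseteq\sigma(W_i)$ and $W_i\ci W_{-i}\mid\F_{w_i}$, where
$W_{-i}=(W_j)_{j\neq i}$;
\item if $v\in U$ and $\langle v,w_i\rangle\neq0$, then $E_{\F_v}$ is injective
on $L^2(\F_{w_i})$.
\end{enumerate}
\end{theorem}

Our tool is the closed subspace
$$ R_S(B)\ =\ \overline{E_S\,L^2(B)}\ \subseteq\ L^2(S). $$
We use two standard facts. First,
\begin{equation}\label{eq:markov}
B\ci C\mid P\qquad\hbox{implies}\qquad E_BE_C=E_BE_PE_C .
\end{equation}
Second, if $B_1,\ldots,B_r$ are mutually conditionally independent given $S$,
then
\begin{equation}\label{eq:product}
R_S(B_1,\ldots,B_r)\ =\ \overline{\spn}\,
\bigl\{\,E_Sf_1\cdots E_Sf_r\,:\,f_j\hbox{ a bounded function of }B_j\bigr\}.
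\end{equation}
The next lemma forces an inclusion between such subspaces. It applies even
when $C$ is less informative about $S$ than $B$ is.

\begin{lemma}\label{lem:range}
Suppose that
\begin{equation}\label{eq:four}
S\ci B\mid P,\qquad B\ci P\mid Q,\qquad S\ci Q\mid B,\qquad S\ci Q\mid C.
\end{equation}
Then $R_S(B)\subseteq R_S(C)$.
\end{lemma}

\begin{proof}
We apply \eqref{eq:markov} to the four statements in turn:
\begin{align*}
E_SE_BE_S&=E_SE_BE_PE_S=E_SE_BE_QE_PE_S\\
&=E_SE_QE_PE_S=E_SE_CE_QE_PE_S .
\end{align*}
The left side is $(E_SE_B)(E_SE_B)^*$, so the closure of its range is
$R_S(B)$. The range of the right side lies in $R_S(C)$.
\end{proof}

We now check that \eqref{eq:four} can hold for a nondegenerate Gaussian vector.

\begin{lemma}\label{lem:gadget}
Let $S,B,C$ be disjoint blocks of variables with unit variances, where $S$ has
a fixed correlation matrix. Suppose that $\Cov(x,S)=\epsilon c_x$ and
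$\Cov(x,y)=\epsilon^2\gamma_{xy}$ for distinct $x,y\in B\cup C$, where $c_x$
and $\gamma_{xy}$ do not depend on $\epsilon$. Suppose further that $c_x=c$ for
all $x\in B$, and that $c=\sum_{x\in C}\lambda_xc_x$ for some
$\lambda\in\R^C$. For small $\epsilon>0$, these covariances extend to a
correlation matrix on $S,B,C$ and two more variables $P,Q$ whose Gaussian law
satisfies \eqref{eq:four}.
\end{lemma}

\begin{proof}
Let $\Sigma_B,\Sigma_C$ be the covariance matrices of $B,C$, and let
$\mathbf 1\in\R^B$ be the all-ones vector. Put $\delta=\epsilon^{1/3}$ and
$\kappa=\mathbf 1^T\Sigma_B^{-1}\mathbf 1$. We set $\Cov(P,Q)=\delta$ and
$$\begin{array}{lll}
\Cov(P,S)=\delta c,\quad&\Cov(P,B)=\delta^2\mathbf 1,\quad&\Cov(P,C)=0,\\[2pt]
\Cov(Q,S)=\kappa\delta^4c,\quad&\Cov(Q,B)=\delta\mathbf 1,&
\Cov(Q,C)=\kappa\delta\,\Sigma_C\lambda .
\end{array}$$
For Gaussian blocks, $I\ci J\mid K$ means
$\Sigma_{IJ}=\Sigma_{IK}\Sigma_K^{-1}\Sigma_{KJ}$. The four statements become
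$$\epsilon c=\delta^2\cdot\delta c,\qquad \delta^2=\delta\cdot\delta,\qquad
\kappa\delta^4c=\delta\kappa\cdot\epsilon c,\qquad
\kappa\delta^4c=\kappa\delta\sum_{x\in C}\lambda_x\,\epsilon c_x ,$$
and these are true. As $\epsilon\to0$, the matrix tends to the direct sum of
the correlation matrix of $S$ and an identity matrix. So it is positive
definite for small $\epsilon$.
\end{proof}

\begin{example}\rm
If $S,B,C$ are single variables and $c_B=c_C=\gamma_{BC}=1$, then the matrix
in the proof, with rows ordered $S,B,C,P,Q$, is
$$\begin{pmatrix}
1&\delta^3&\delta^3&\delta&\delta^4\\
\delta^3&1&\delta^6&\delta^2&\delta\\
\delta^3&\delta^6&1&0&\delta\\
\delta&\delta^2&0&1&\delta\\
\delta^4&\delta&\delta&\delta&1
\end{pmatrix}.$$
It is diagonally dominant for $0<\delta\le1/4$. The minors $a_{SB|P}$,
$a_{BP|Q}$, $a_{SQ|B}$, $a_{SQ|C}$ vanish.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:hidden}]
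We first build a nondegenerate Gaussian vector by \emph{gluing}. Suppose that
the vector built so far contains a subvector $T$, and that we have a
nondegenerate Gaussian law for a pair $(T,T')$ with the same marginal on $T$.
Then we adjoin $T'$ as a linear function of $T$ plus fresh noise. The result is
nondegenerate, and it has both given marginals.

Let $g$ be a standard Gaussian vector in $\R^D$, and put
$W_i=\langle w_i,g\rangle$. Vectors are encoded by covariances with the block
$W$, as in \cite{Boege}. For $u\in U$ and $r=1,2,3$ we adjoin the \emph{probe}
$$ X_{u,r}\ =\ \epsilon\langle u,g\rangle+\sqrt{1-\epsilon^2}\,\eta_{u,r}, $$
where the $\eta_{u,r}$ are fresh independent standard normal variables. We
write $X_I=(X_{u,1})_{u\in I}$ for $I\subseteq U$.

Next, for each $i$, we adjoin a block $Z_i=(Z_{i,1},\ldots,Z_{i,k})$ such that
\begin{equation}\label{eq:screen}
\hbox{the $Z_{i,j}$ are conditionally independent given $W_i$,}
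\quad\hbox{and}\quad W_i\ci W_{-i}\mid Z_i .
\end{equation}
To find a suitable law for $(W,Z_i)$, start from $W_i$ alone and let
$Z_{i,j}=\epsilon W_i+\sqrt{1-\epsilon^2}\,\eta_j$ with independent noises.
Let $\bar Z$ be the sum of the $Z_{i,j}$, scaled to variance one. Its
correlation $\theta$ with $W_i$ tends to $1$ as $k\to\infty$. Put
$b=\Cov(W_{-i},W_i)$. For large $k$ the matrix $\Cov(W_{-i})-bb^T/\theta^2$ is
positive definite. Let $\zeta$ be independent Gaussian noise with this
covariance, and realize $W_{-i}$ as $b\bar Z/\theta+\zeta$. This law has the
correct marginal on $W$ and satisfies \eqref{eq:screen}. We glue it along $W$.

Finally, we use Lemma \ref{lem:gadget} to glue a new pair $P,Q$ to each of the
following triples:
$$\begin{array}{c|c|c|c|l}
&S&B&C&\\ \hline
{\rm(G1)}&W&X_{u,r}&X_{u,r'}&r\neq r'\\
{\rm(G2)}&W&(X_{u,1},X_{u,2})&X_{u,3}&\\
{\rm(G3)}&W&X_{u,2}&X_I&u\in\spn(I)\\
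{\rm(G4)}&W_i&X_{w_i,2}&X_{v,1}&\langle v,w_i\rangle\neq0\\
{\rm(G5)}&W_i&Z_{i,j}&X_{w_i,1}&
\end{array}$$
In (G5) we have $\Cov(Z_{i,j},X_{w_i,1})=\epsilon^2$, so the data of that
triple do not depend on $j$ or $k$. We can therefore choose $\epsilon$ first
and $k$ afterwards. Let $\Sigma'$ be the correlation matrix of the resulting
vector.

Now consider any family that obeys $\Sigma'$, and denote its members by the
same letters. By Lemma \ref{lem:range}, we have $R_S(B)\subseteq R_S(C)$ for
every triple in the table. The probes are mutually conditionally independent
given $W$.

By (G1), the space $R_u=R_W(X_{u,r})$ does not depend on $r$. Let $\A_{u,r}$ be
the set of all $E_Wf$, where $f$ is a bounded function of $X_{u,r}$. It
consists of bounded functions and is dense in $R_u$. We define $\F_u$ to be the
$\sigma$-algebra generated by $\A_{u,1}$. If $\phi\in\A_{u,1}$ and
$\psi\in\A_{u,2}$, then $\phi\psi\in R_u$ by \eqref{eq:product} and (G2). Hence
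$\phi R_u\subseteq R_u$. Since $1\in R_u$, the space $R_u$ contains the algebra
generated by $\A_{u,1}$. That algebra is dense in $L^2(\F_u)$ by the monotone
class theorem. So $R_u=L^2(\F_u)$.

Products of bounded $\F_u$-measurable functions, one for each $u\in I$, span a
dense subspace of $L^2(\F_I)$. We can approximate their factors by elements of
$\A_{u,1}$, one factor at a time. Thus \eqref{eq:product} gives
\begin{equation}\label{eq:complete}
R_W(X_I)\ =\ L^2(\F_I)\qquad\hbox{for all }I\subseteq U.
\end{equation}
Part (a) now follows from (G3).

In the situation of (b), both $X_I\ci X_J\mid W$ and $X_I\ci X_J$ hold. For
$f\in L^2(X_I)$ and $f'\in L^2(X_J)$ we get
$\EE[E_Wf\cdot E_Wf']=\EE[ff']=\EE f\cdot\EE f'$. By \eqref{eq:complete}, any
two functions in $L^2(\F_I)$ and $L^2(\F_J)$ are uncorrelated. This proves (b).

The statement $X_{w_i,1}\ci W_{-i}\mid W_i$ shows that
$\F_{w_i}\subseteq\sigma(W_i)$, and hence that
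$R_{W_i}(X_{w_i,r})=L^2(\F_{w_i})$. Using \eqref{eq:markov},
\eqref{eq:product}, \eqref{eq:screen} and (G5), we find
$$R_{W_i}(W_{-i})\ \subseteq\ R_{W_i}(Z_i)\ \subseteq\ L^2(\F_{w_i}).$$
So the conditional expectation given $W_i$ of any function of $W_{-i}$ is
$\F_{w_i}$-measurable. This proves (c).

By (G4) and \eqref{eq:complete}, the space $L^2(\F_{w_i})$ lies in the closure
of $E_{W_i}L^2(\F_v)$. If $f\in L^2(\F_{w_i})$ and $E_{\F_v}f=0$, then $f$ is
orthogonal to that closure. Hence $f=0$, and (d) follows.
\end{proof}

\section{Hidden $\sigma$-algebras and Gaussian Hilbert spaces}
\label{sec:hilbert}

In this section we use only parts (a) and (b) of Theorem \ref{thm:hidden}. If a
subspace $V$ is spanned by a set $I\subseteq U$, we put $\F_V=\F_I$ and
$E_V=E_{\F_V}$. This is well defined by (a). A nonzero vector in a subscript
stands for its line. We have $\F_{V+V'}=\F_V\vee\F_{V'}$, and mutually
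orthogonal subspaces give mutually independent $\sigma$-algebras. Consequently,
\begin{equation}\label{eq:commute}
E_{K+V}\,E_{K+V'}\ =\ E_K\qquad\hbox{if $K,V,V'$ are mutually orthogonal.}
\end{equation}
Each argument below involves finitely many subspaces, and these do not depend
on the random variables. The phrase \emph{for large $U$} means that $U$
contains a basis of each of them.

From now on $\R^D=\R^d\oplus\R^d$ with $d\ge3$. We identify $\R^d$ with the
first summand and write $\F=\F_{\R^d}$. For $V\subseteq\R^d$, the symbol
$V^\perp$ denotes the orthogonal complement in $\R^d$. Let $\V$ be a finite set
of subspaces of $\R^d$ that is closed under $\perp$. A closed subspace
$\HH\subseteq L^2_0(\F)$ is \emph{$\V$-additive} if
$$\HH\ =\ \HH_V\oplus\HH_{V^\perp}\quad\hbox{for all }V\in\V,
\qquad\hbox{where }\ \HH_V=\HH\cap L^2(\F_V).$$
Equivalently, $E_V\HH\subseteq\HH$ and $f=E_Vf+E_{V^\perp}f$ for all $f\in\HH$
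and $V\in\V$. This notion is modeled on the first chaos in the theory of noises
\cite{Tsirelson}.

\begin{theorem}\label{thm:gauss}
Let $u_1,\ldots,u_n\in\R^d$ be unit vectors with algebraic coordinates and Gram
matrix $\Sigma$. There is a finite set $\V$, containing their lines, such that
the following holds for large $U$. For every $\V$-additive space $\HH$ there
are independent vectors $\xi^\alpha\sim N(0,\Sigma)$, $\alpha\in\Lambda$, such
that $(\xi_k^\alpha)_{\alpha\in\Lambda}$ is an orthonormal basis of $\HH_{u_k}$
for each $k$.
\end{theorem}

The proof needs three lemmas. The first is a spectral gap. Its chain of vectors
is similar to those used around the Kochen--Specker theorem; see \cite{HP}.

\begin{lemma}\label{lem:gap}
Let $u,v\in\R^D$ be linearly independent. For large $U$, the operator $E_uE_v$
has norm less than $1$ on functions of mean zero.
\end{lemma}

\begin{proof}
We may assume that $u,v$ are unit vectors with
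$\rho=\langle u,v\rangle\in[0,1)$. Suppose that a unit vector $k$ satisfies
\begin{equation}\label{eq:between}
\langle u,k\rangle\langle k,v\rangle=\rho .
\end{equation}
Then $k$, $u-\langle u,k\rangle k$ and $v-\langle v,k\rangle k$ are mutually
orthogonal, so \eqref{eq:commute} gives $E_uE_v=E_uE_kE_v$.

Assume that the norm is $1$. Then there are functions $f_\nu$ of mean zero and
norm one with $\|E_uf_\nu\|\to1$ and $\|E_vf_\nu\|\to1$. It follows that
$\|E_uE_vf_\nu\|\to1$, and hence that $\|E_kf_\nu\|\to1$ for every $k$
satisfying \eqref{eq:between}.

Choose orthonormal vectors $x,y,z$ with $x$ parallel to $u+v$ and $y$ parallel
to $u-v$. For unit vectors $k_\pm=ax+cy\pm bz$, condition \eqref{eq:between}
reads
$$a^2(1+\rho)-c^2(1-\rho)=2\rho .$$
If $\rho\le1/3$, take $a^2=(1+3\rho)/4$, $c^2=(1-3\rho)/4$ and $b^2=1/2$. Then
$k_+\perp k_-$. So $\|E_{k_+}f_\nu\|^2+\|E_{k_-}f_\nu\|^2\le1$, which is a
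contradiction.

If $\rho>1/3$, take $a^2=2\rho/(1+\rho)$ and $c=0$. Then
$\rho'=\langle k_+,k_-\rangle=(3\rho-1)/(1+\rho)$ lies in $(0,1)$, and
$$\frac1{1-\rho'}\ =\ \frac1{1-\rho}-\frac12 .$$
We replace $u,v$ by $k_+,k_-$ and repeat. The first case is reached after a
number of steps that depends only on $\rho$.
\end{proof}

In the next two lemmas, $\HH$ is a $\V$-additive space. Each instance of them,
that is, each choice of vectors, subspaces or numbers, holds once $\V$ and $U$
contain finite sets that depend only on the instance.

\begin{lemma}\label{lem:span}
If $V\perp V'$ then $\HH_{V+V'}$ is the orthogonal sum of $\HH_V$ and
$\HH_{V'}$. If $u,v\in\R^d$ are linearly independent then $\HH_{\spn(u,v)}$ is
the direct sum of $\HH_u$ and $\HH_v$.
\end{lemma}

\begin{proof}
Let $f\in\HH_{V+V'}$. By \eqref{eq:commute} we have
$E_{V^\perp}f=E_{V^\perp}E_{V+V'}f=E_{V'}f$. So $f=E_Vf+E_{V'}f$, and both
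terms lie in $\HH$. This proves the first claim.

By Lemma \ref{lem:gap}, the sum $\HH_u+\HH_v$ is direct and closed. Let $u'$
and $v'$ be the lines perpendicular to $u$ and $v$ in the plane $\spn(u,v)$. By
the first claim, the orthogonal complement of $\HH_u+\HH_v$ in
$\HH_{\spn(u,v)}$ is $\HH_{u'}\cap\HH_{v'}$. This is zero by Lemma
\ref{lem:gap}.
\end{proof}

We now introduce coordinates by the method of von Staudt and von Neumann
\cite{vN}. Let $e_1,\ldots,e_d$ be the standard basis and put $H_i=\HH_{e_i}$.
Then $\HH=H_1\oplus\cdots\oplus H_d$.

\begin{lemma}\label{lem:coordinates}
The spaces $H_i$ can be identified isometrically with one Hilbert space $H$ so
that the following holds. There are bounded self-adjoint operators $A(t)$ on
$H$ with
$$A(1)=\mathrm{Id},\qquad A(s+t)=A(s)+A(t),\qquad A(st)=A(t)A(s),$$
such that, for $u=(t_1,\ldots,t_d)$ with some coordinate equal to $1$,
\begin{equation}\label{eq:graph}
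\HH_u\ =\ \bigl\{\,(A(t_1)h,\ldots,A(t_d)h)\,:\,h\in H\,\bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
For $i\neq j$, Lemma \ref{lem:span} shows that $\HH_{e_i+te_j}$ is a closed
complement of $H_j$ in $H_i\oplus H_j$. Hence it is the graph of a bounded
operator $A_{ji}(t):H_i\to H_j$, and $A_{ji}(0)=0$. We claim that, if $t_i=1$,
\begin{equation}\label{eq:graph0}
\HH_u\ =\ \Bigl\{\,h+\sum_{j\neq i}A_{ji}(t_j)h\,:\,h\in H_i\,\Bigr\}.
\end{equation}
The vector $u$ lies in the orthogonal sum of the line of $e_i+t_je_j$ and the
axes $e_k$ with $k\neq i,j$. So the component in $H_i\oplus H_j$ of any element
of $\HH_u$ lies in $\HH_{e_i+t_je_j}$. This gives the inclusion $\subseteq$. For
the other inclusion we may assume $u\neq e_i$. Then
$H_i\subseteq\HH_u+\HH_{u-e_i}$ and $\HH_{u-e_i}\perp H_i$. So every $h\in H_i$
is the $i$-th component of an element of $\HH_u$, and \eqref{eq:graph0} follows.

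Let $i,j,k$ be distinct and $s\neq0$. We apply \eqref{eq:graph0} to the line of
$e_i+se_j+st\,e_k$, normalized once at $i$ and once at $j$. This gives
$$A_{ij}(1/s)A_{ji}(s)=\mathrm{Id},\qquad A_{ki}(st)=A_{kj}(t)A_{ji}(s).$$
Hence the maps $A_{ji}(1)$ are compatible isomorphisms. We use them to identify
all $H_i$ with $H=H_1$. Setting $s=1$ or $t=1$ shows that $A_{ji}(t)$ is
unchanged when one of its two indices is changed. Since $d\ge3$, it is an
operator $A(t)$ that does not depend on $i$ and $j$. This proves
\eqref{eq:graph} and multiplicativity.

The vector $e_1+(s+t)e_2+e_3$ is the sum of $e_1+se_2$ and $te_2+e_3$. By Lemma
\ref{lem:span}, for each $h\in H$ there are $h',h''\in H$ with
$$(h,A(s+t)h,h)\ =\ (h',A(s)h',0)+(0,A(t)h'',h'').$$
So $h'=h''=h$ and $A(s+t)=A(s)+A(t)$. In particular $A(-t)=-A(t)$.

The orthogonality of $\HH_{e_i+e_j}$ and $\HH_{e_i-e_j}$ now says that $H_i$
and $H_j$ induce the same inner product on $H$. The orthogonality of
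$\HH_{e_1+te_2}$ and $\HH_{e_2-te_1}$ says that $A(t)$ is self-adjoint.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
Let $t$ be a real algebraic number, and let $p$ be a nonzero integer polynomial
with $p(t)=0$. Choose rationals $r<t<s$ such that $t$ is the only root of $p$ in
$[r,s]$. Finitely many instances of Lemma \ref{lem:coordinates} give
$$p(A(t))=0,\qquad A(t)-r\,\mathrm{Id}=A\bigl(\sqrt{t-r}\bigr)^2,\qquad
s\,\mathrm{Id}-A(t)=A\bigl(\sqrt{s-t}\bigr)^2 .$$
So the spectrum of the self-adjoint operator $A(t)$ is contained in $\{t\}$,
and $A(t)=t\,\mathrm{Id}$. We apply this to the ratios of the coordinates of
each $u_k$. Writing $\iota_i:H\to H_i$ for the identifications, we obtain
$$\HH_{u_k}\ =\ \Bigl\{\,\sum_{i=1}^d(u_k)_i\,\iota_i(h)\,:\,h\in H\,\Bigr\}.$$

Fix $h\in H$ and $i\neq j$. The random variables $\iota_i(h)$ and $\iota_j(h)$
are independent. Their sum is $\F_{e_i+e_j}$-measurable and their difference is
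$\F_{e_i-e_j}$-measurable, so these two are independent as well. The
Kac--Bernstein theorem \cite{Kac,KLR} states that if two real random variables
are independent, and their sum and difference are independent, then both are
normal. Thus every element of $H_i$ is normal. Since the $\F_{e_i}$ are
mutually independent, every element of $\HH$ is normal.

Choose an orthonormal basis $(h_\alpha)_{\alpha\in\Lambda}$ of $H$. The
variables $\iota_i(h_\alpha)$ are jointly Gaussian and orthonormal, so they are
independent standard normal variables. The vectors $\xi^\alpha$ with
$\xi^\alpha_k=\sum_i(u_k)_i\,\iota_i(h_\alpha)$ have the required properties.

We have used finitely many instances of the lemmas, all determined by
$u_1,\ldots,u_n$. These determine $\V$ and the requirement on $U$.
\end{proof}

\section{Back to random variables}\label{sec:proof}

To prove Theorem \ref{thm:main} we still have to show that there are enough
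additive functions. The closed span of all $\V$-additive spaces is again
$\V$-additive. In this section $\HH$ denotes this largest one.

\begin{proposition}\label{prop:generate}
Fix $\V$. For large $U$, the space $\HH_{w_i}$ generates the $\sigma$-algebra
$\F_{w_i}$ for each basis vector $w_i$ whose line belongs to $\V$.
\end{proposition}

\begin{proof}
We use the second copy of $\R^d$ to define a noise operator. The way it
factors is the one behind Witsenhausen's tensorization of maximal correlation
\cite{Wit}. For $V\subseteq\R^d$ let $\tilde V=\{(v,v):v\in V\}$, and let $N_V$
be the operator $E_VE_{\tilde V}E_V$ on $L^2(\F_V)$. It is a positive
semidefinite contraction that fixes the constants. If $V\perp V'$, then
$\F_V\vee\F_{\tilde V}$ and $\F_{V'}\vee\F_{\tilde V'}$ are independent.
Therefore
$$L^2(\F_{V+V'})=L^2(\F_V)\otimes L^2(\F_{V'})\qquad\hbox{and}\qquad
N_{V+V'}=N_V\otimes N_{V'} .$$
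In particular, $N_{\R^d}$ is the tensor product of the $N_{e_j}$. By Lemma
\ref{lem:gap}, its norm on $L^2_0(\F)$ is less than $1$. Choose $\ell\ge1$ such
that $T=N_{\R^d}^{\,\ell}$ has norm $m<1/2$ on $L^2_0(\F)$. Put
$T_V=N_V^{\,\ell}$. For $V\in\V$ we have $T=T_V\otimes T_{V^\perp}$, and $T_V$
is the restriction of $T$ to $L^2(\F_V)$.

Let $\G$ and $\G_V$ be the $\sigma$-algebras generated by $\HH$ and $\HH_V$.
Consider the spaces
$$\K=L^2(\F)\ominus L^2(\G)\qquad\hbox{and}\qquad
\K_V=L^2(\F_V)\ominus L^2(\G_V).$$
For $V\in\V$, additivity gives $\G=\G_V\vee\G_{V^\perp}$. So
$E_\G=E_{\G_V}\otimes E_{\G_{V^\perp}}$, and $\K_V\subseteq\K$. Let $\Gamma$ be
the orthogonal projection onto $\K$. Put $M=\Gamma T\Gamma$ and $\mu=\|M\|$. We
claim that $\mu=0$.

Fix $V\in\V$. The operators $T$ and $\Gamma$, and hence $M$, preserve each
summand of
\begin{equation}\label{eq:hoeffding}
L^2(\F)\ =\ \R\ \oplus\ L^2_0(\F_V)\ \oplus\ L^2_0(\F_{V^\perp})\ \oplus\
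\bigl(L^2_0(\F_V)\otimes L^2_0(\F_{V^\perp})\bigr).
\end{equation}
Let $f$ lie in the last summand. Then $\Gamma f$ is an orthogonal sum
$f_1+f_2$ with
$$f_1\in\K_V\otimes L^2_0(\F_{V^\perp}),\qquad
f_2\in L^2_0(\G_V)\otimes\K_{V^\perp}.$$
The restriction of $T^{1/2}$ to $\K$ has norm $\sqrt\mu$, and its restriction
to $L^2_0(\F)$ has norm $\sqrt m$. Since
$T^{1/2}=T_V^{1/2}\otimes T_{V^\perp}^{1/2}$, we get
$\|T^{1/2}f_j\|\le\sqrt{m\mu}\,\|f_j\|$ for $j=1,2$. Hence
$$\langle Mf,f\rangle\ =\ \|T^{1/2}(f_1+f_2)\|^2\ \le\ 2m\mu\,\|f\|^2 .$$

Suppose that $\mu>0$. Since $2m<1$, the spectral subspace of $M$ for the
interval $(2m\mu,\mu]$ is a nonzero subspace of $\K$. By the estimate above, it
is the sum of its intersections with the two middle summands of
\eqref{eq:hoeffding}. This holds for every $V\in\V$, so the subspace is
$\V$-additive. It therefore lies in $\HH\subseteq L^2(\G)$, which is orthogonal
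to $\K$. This contradiction proves that $\mu=0$.

Now let $V\in\V$ be the line of $w_i$, and let $f\in\K_V$. Then
$\langle T_Vf,f\rangle=0$. So $N_Vf=0$, and $E_{\tilde V}f=0$. The line
$\tilde V$ is not orthogonal to $w_i$, so $f=0$ by Theorem \ref{thm:hidden}(d).
Thus $\K_V=0$, which means that $\F_V=\G_V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (1), and let $d=\max(n,3)$. By Cholesky factorization, $\Sigma$ is the
Gram matrix of linearly independent unit vectors $u_1,\ldots,u_n\in\R^d$ with
algebraic coordinates. Extend them to a basis $w_1,\ldots,w_{2d}$ of unit
vectors in $\R^d\oplus\R^d$. Choose $\V$ by Theorem \ref{thm:gauss}. Choose $U$
large enough for that theorem and for Proposition \ref{prop:generate}. Let
$\Sigma'$ be the matrix in Theorem \ref{thm:hidden}.

Suppose that $Y_1,\ldots,Y_N$ obey $\Sigma'$. Theorem \ref{thm:gauss}, applied
to the largest additive space, gives independent vectors
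$\xi^\alpha\sim N(0,\Sigma)$. By Proposition \ref{prop:generate}, the family
$\xi_i$ generates $\F_{w_i}$ for each $i\le n$. Theorem \ref{thm:hidden}(c) now
gives conditions (i) and (ii). So $(Y_1,\ldots,Y_n)$ is $\Sigma$-normal.

Conversely, let $(Y_1,\ldots,Y_n)$ be $\Sigma$-normal. Using fresh independent
noise, extend each $\xi^\alpha$ to a vector with law $N(0,\Sigma')$. The
families $\xi_1,\ldots,\xi_N$ obey $\Sigma'$, because conditional independence
is preserved by independent products. Put $Y_j=\xi_j$ for $j>n$. For each
$i\le n$, the variable $Y_i$ determines $\xi_i$, and it is conditionally
independent of all other $Y_j$ given $\xi_i$. By the contraction and weak union
rules, replacing $\xi_i$ by $Y_i$ preserves every statement. We do this for
$i=1,\ldots,n$ in turn and conclude that $Y_1,\ldots,Y_N$ obey $\Sigma'$. This
proves (2).

Now assume that $\sigma_{ij}$ is transcendental, and let $\Sigma'$ be any
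correlation matrix with upper left block $\Sigma$. Consider the correlation
matrices whose gaussoid contains that of $\Sigma'$. By the Tarski--Seidenberg
theorem, their $(i,j)$ entries form a semialgebraic subset of $\R$ that is
defined over $\Q$. Its boundary points are algebraic, so it contains a
neighborhood of $\sigma_{ij}$. Hence some Gaussian vector $Y$ obeys $\Sigma'$
and has $\Cov(Y_i,Y_j)=\tau$ with $0<|\tau|<|\sigma_{ij}|$.

Gebelein's theorem \cite{Gebelein} states that square integrable functions of
$Y_i$ and of $Y_j$ have correlation at most $|\tau|$ in absolute value. So
condition (i) can hold only if $\Lambda$ is empty. In that case (ii) fails,
because $\tau\neq0$. Thus $(Y_1,\ldots,Y_n)$ is not $\Sigma$-normal, and (2) is
false.
\end{proof}

\begin{remark}\rm
The connected partial correlations give a bijection between the cube
$(-1,1)^{\binom n2}$ and the set of correlation matrices
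\cite{Joe}, \cite[Theorem 5.1]{STW}. Both directions are given by rational
operations and square roots. So the matrices in Theorem \ref{thm:main} are the
images of the algebraic points of the cube, and they are dense in the
elliptope. Also, by the Tarski--Seidenberg theorem, the gaussoid of any
correlation matrix is the gaussoid of one with algebraic entries.
\end{remark}

\section{Gaussian copulas and discrete distributions}\label{sec:stat}

We now turn to two classes of distributions that are used in statistics. The
first consists of smooth densities. A real random vector has a \emph{Gaussian
copula} if it becomes Gaussian after a strictly monotone change of each
coordinate. Such laws are the basis of the nonparanormal graphical models of
\cite{LLW}. For smooth densities the number of copies in Theorem
\ref{thm:main} is at most one, and a mild condition excludes private noise.

\begin{corollary}\label{cor:copula}
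Let $\Sigma$ be a correlation matrix with algebraic entries that has a nonzero
off-diagonal entry in each row. Let $Y_1,\ldots,Y_N$ obey the matrix $\Sigma'$
of Theorem \ref{thm:main}. Suppose that $(Y_1,\ldots,Y_n)$ has a positive $C^1$
density $p$ on $\R^n$. Suppose also that, for each $i$, the restrictions of $p$
to two distinct hyperplanes $y_i=\mathrm{const}$ are never proportional. Then
there are strictly monotone functions $f_i$ such that
$$\bigl(f_1(Y_1),\ldots,f_n(Y_n)\bigr)\ \sim\ N(0,\Sigma).$$
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, the vector is $\Sigma$-normal. Its components are
not independent, so $\Lambda$ is not empty. Suppose that $\Lambda$ is infinite,
and pick $i\neq j$ with $\sigma_{ij}\neq0$. The averages of
$\xi_i^\alpha\xi_j^\alpha$ along a sequence in $\Lambda$ tend to $\sigma_{ij}$
under the joint law, and to $0$ under the product of the marginals. This is
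impossible when there is a density. So $\Lambda$ is finite.

Write $\xi_i=f_i(Y_i)$ with $f_i:\R\to\R^\Lambda$. By (i) and (ii), we have
$\EE\prod_i\phi_i(Y_i)=\EE\prod_iE_{\xi_i}\phi_i(Y_i)$ for bounded functions
$\phi_i$. Hence the density of $(Y_1,\ldots,Y_n)$ with respect to the product
of its marginals is that of $(\xi_1,\ldots,\xi_n)$, evaluated at the
$f_i(y_i)$. With $\Theta=\Sigma^{-1}$, this gives functions $b_i$ such that
\begin{equation}\label{eq:density}
\log p(y)\ =\ \sum_ib_i(y_i)\ -\ \sum_{i<j}\Theta_{ij}\,
\langle f_i(y_i),f_j(y_j)\rangle\qquad\hbox{almost everywhere.}
\end{equation}

Given $i$, choose $j\neq i$ with $\Theta_{ij}\neq0$. By Fubini's theorem we can
fix the remaining coordinates, and choose $|\Lambda|+1$ values of $y_j$ with
affinely independent $f_j(y_j)$, so that \eqref{eq:density} holds for almost
all $y_i$. Taking differences shows that $f_i$ agrees almost everywhere with a
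$C^1$ map. We replace $f_i$ by that map. Its image has full Gaussian measure in
$\R^\Lambda$, so $|\Lambda|=1$.

By continuity, \eqref{eq:density} now holds everywhere for suitable $b_i$. If
$f_i$ took the same value twice, then two restrictions of $p$ would be
proportional. So $f_i$ is injective and continuous, and hence strictly
monotone.
\end{proof}

The second class consists of discrete distributions. Studen\'y asked whether
the conditional independence structure of every nondegenerate Gaussian vector
is also the structure of a discrete random vector
\cite[Question 3, p.~191]{Studeny}. The question is recorded as open in
\cite{BFHN}. Theorem \ref{thm:main} gives a negative answer, whether ``discrete''
means finitely or countably many states.

\begin{corollary}\label{cor:discrete}
There is a correlation matrix $\Sigma'$ with $\sigma'_{12}\neq0$ such that
$Y_1\ci Y_2$ holds in every family that obeys $\Sigma'$ and in which the law of
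$Y_1$ has an atom. In particular, no family of discrete random variables has
the same conditional independence statements as $N(0,\Sigma')$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} with $n=2$ and $\sigma_{12}=1/2$. If $Y_1$ and
$Y_2$ are dependent, then \eqref{eq:two} holds. The law of $f_1(Y_1)$ has no
atom, so neither has that of $Y_1$.
\end{proof}

Our matrix $\Sigma'$ is large, and we have made no attempt to minimize $N$.
Theorem \ref{thm:main} also makes no claim that the auxiliary variables
$Y_{n+1},\ldots,Y_N$ are Gaussian. We do not know whether they can be avoided
altogether. Is there a correlation matrix $\Sigma$, other than the identity,
such that every family that obeys $\Sigma$ is already $\Sigma$-normal?

\end{document}
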